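\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dbar}{\bar\partial}

\title{Zeros of holomorphic one-forms via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Popa and Schnell on zeros of holomorphic one-forms, which implies that a smooth complex projective variety of general type carries no nowhere vanishing holomorphic one-form.
The proof takes a root of a pluricanonical form and computes its \(L^2\)-norm by repeated integration by parts. Its Hodge-theoretic input is the \(\partial\dbar\)-lemma for ordinary differential forms.
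\end{abstract}

\maketitle

\section{Introduction}

Hacon--Kov\'acs and Luo--Zhang \cite{HK05,LZ05} conjectured that a holomorphic one-form on a smooth projective variety of general type always has a zero. Popa and Schnell \cite{PS14} proved this with generic vanishing theory for Hodge modules, and Wei \cite[Section 3]{Wei20} found a variant which keeps the Hodge modules but avoids generic vanishing. Villadsen \cite{Vil21} replaced Hodge modules by Simpson's correspondence in rank one and Simpson's structure theorem for cohomology jump loci. Pietig \cite{Pie26} has recently carried Villadsen's argument over to compact K\"ahler manifolds. We show here that the \(\partial\dbar\)-lemma and Stokes' theorem can take the place of these theories.

We prove the result in the form in which it appears in \cite{PS14} and \cite{Vil21}.

\begin{theorem}[{\cite[Theorem 2.1]{PS14}}]\label{thm:main}
Let \(f\colon X\to A\) be a morphism from a smooth complex projective variety to an abelian variety. Suppose that \(\omega_X^{\otimes m}\otimes f^*L^{-1}\) has a non-zero section, where \(m\ge1\) and \(L\) is an ample line bundle on \(A\). Then \(f^*\omega\) has a zero on \(X\) for each \(\omega\in H^0(A,\Omega_A^1)\).
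\end{theorem}

If \(X\) is of general type, the Albanese morphism satisfies the hypothesis by Kodaira's lemma, so all holomorphic one-forms on \(X\) have zeros. Using the Iitaka fibration, Popa and Schnell also derive from the theorem the following bound, which was predicted in \cite{LZ05}.

\begin{corollary}[{\cite[\S4]{PS14}}]
On a smooth complex projective variety \(X\), a vector space of holomorphic one-forms whose non-zero members have no zeros has dimension at most \(\dim X-\kappa(X)\).
\end{corollary}

Here is the plan of the proof. Let \(n=\dim X\) and \(\theta=f^*\omega\). A root of a pluricanonical form on \(X\) is a holomorphic \(n\)-form \(u\ne0\) on a generically finite cover \(\phi\colon Y\to X\). We may assume that \(H^1(A,L)=0\), and we arrange that \(u\) is divisible by a section of \(L\). This makes \(\phi^*\bar\theta\wedge u\) a \(\dbar\)-exact form. If \(\theta\) has no zeros, we can divide by it, and \(n\) integrations by parts then give the contradiction \(\int_Y u\wedge\bar u=0\).

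Besides the \(\partial\dbar\)-lemma, the argument needs resolution of singularities, as the earlier proofs do, together with Bertini's theorem and Serre vanishing. It treats one form \(\omega\) at a time. In contrast to \cite{Vil21}, it involves no local systems, jump loci, higher direct images, isogenies or twists by \(\operatorname{Pic}^0(A)\).

Several ingredients come from earlier work. Passing to a cyclic cover, while keeping track of the forms that come from \(X\), is the method of Viehweg and Zuo \cite{VZ01}, on which \cite{PS14,Wei20,Vil21} also rest. The forms \(a_k\) below play the role of their iterated Kodaira--Spencer maps. The forms \(b_k\) are produced by the iteration of the \(\partial\dbar\)-lemma with which Green and Lazarsfeld \cite[\S3]{GL87} show that the spectral sequence of a holomorphic one-form degenerates. What we add is the criterion obtained by pairing these two sequences (Proposition~\ref{prop:criterion}), and the observation that the vanishing of \(H^1(A,L)\) is enough to apply it.

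\section{The proof}

Throughout, \(X\) is a smooth complex projective variety of dimension \(n\). Varieties are irreducible, and differential forms are \(C^\infty\) unless stated otherwise. We use the \(\partial\dbar\)-lemma in the following form.

\begin{lemma}[{\cite[Corollary 3.2.10]{Huy05}}]\label{lem:ddbar}
On a compact K\"ahler manifold, a \((p,q)\)-form which is \(\partial\)-exact and \(\dbar\)-closed is equal to \(\dbar\partial c\) for some \((p-1,q-1)\)-form \(c\).
\end{lemma}

By a \emph{cover} of \(X\) we mean a surjective morphism \(\phi\colon Y\to X\) from a smooth projective variety of dimension \(n\). For a cover, the natural bundle maps \(\phi^*\Omega_X^p\to\Omega_Y^p\) are isomorphisms over a dense open set. We can therefore regard \(\phi^*\omega_X\) as a subsheaf of \(\omega_Y\). In the same way, the space \(E^{p,q}\) of \((0,q)\)-forms on \(Y\) with values in \(\phi^*\Omega_X^p\) is a subspace of the space of \((p,q)\)-forms on \(Y\). It consists of the forms that can locally be written as
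\[
\sum_{|I|=p}\phi^*(dz_I)\wedge\beta_I,
\]
where \(z_1,\dots,z_n\) are holomorphic coordinates on \(X\) and the \(\beta_I\) are \((0,q)\)-forms on \(Y\). Since the forms \(\phi^*(dz_I)\) are holomorphic, we have \(\dbar E^{p,q}\subseteq E^{p,q+1}\).

The heart of the proof is the following criterion, in which no abelian variety appears.

\begin{proposition}\label{prop:criterion}
Let \(\theta\) be a holomorphic one-form on \(X\). Suppose that there are a cover \(\phi\colon Y\to X\) and a non-zero \(u\in H^0(Y,\phi^*\omega_X)\) such that \(\phi^*\bar\theta\wedge u\) is \(\dbar\)-exact as an \((n,1)\)-form on \(Y\). Then \(\theta\) has a zero on \(X\).
\end{proposition}

\begin{proof}
Assume that \(\theta\) has no zeros, and put \(\eta=\phi^*\theta\). By a partition of unity, there is a \(C^\infty\) vector field \(\xi\) of type \((1,0)\) on \(X\) with \(\theta(\xi)=1\). Contraction with \(\xi\) is a \(C^\infty\) bundle map \(\Omega_X^p\to\Omega_X^{p-1}\). Its pullback to \(Y\) gives operators \(\iota\colon E^{p,q}\to E^{p-1,q}\), equal to zero for \(p=0\), which satisfy
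\begin{equation}\label{eq:homotopy}
a=\eta\wedge\iota a+\iota(\eta\wedge a)\qquad\text{for all }a\in E^{p,q}.
\end{equation}

Define \(a_k\in E^{n-k,k}\) for \(0\le k\le n\) by
\[
a_0=u,\qquad a_{k+1}=\dbar(\iota a_k).
\]
These forms are \(\dbar\)-closed, and we claim that
\begin{equation}\label{eq:a}
a_k=\eta\wedge\iota a_k.
\end{equation}
By \eqref{eq:homotopy}, it is enough to check that \(\eta\wedge a_k=0\). For \(k=0\) this holds for reasons of type. If \eqref{eq:a} holds for some \(k<n\), then applying \(\dbar\) to it gives \(\eta\wedge a_{k+1}=0\), so the claim follows by induction. In particular \(a_n=0\), since \(\iota\) vanishes on \(E^{0,n}\).

Next we construct \((k,n-k)\)-forms \(b_k\) on \(Y\) for \(0\le k\le n\), such that each \(\eta\wedge b_k\) is \(\partial\)-exact and \(\dbar\)-closed, and
\begin{equation}\label{eq:b}
b_0=\bar u,\qquad \dbar b_{k+1}=\eta\wedge b_k.
\end{equation}
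The form \(\eta\wedge\bar u\) is \(\partial\)-exact by the conjugate of the hypothesis, and it is \(\dbar\)-closed because it has type \((1,n)\). Given \(b_k\) with \(k<n\), use Lemma~\ref{lem:ddbar} to write \(\eta\wedge b_k=\dbar\partial c\), and set \(b_{k+1}=\partial c\). A holomorphic form on a projective manifold is closed, so \(\partial\eta=\dbar\eta=0\). Hence
\[
\eta\wedge b_{k+1}=-\partial(\eta\wedge c)
\qquad\text{and}\qquad
\dbar(\eta\wedge b_{k+1})=-\eta\wedge\eta\wedge b_k=0,
\]
as required.

For \(0\le k<n\), the form \(\iota a_k\) has degree \(n-1\), and \((\iota a_k)\wedge b_{k+1}\) has type \((n,n-1)\). So \eqref{eq:a} and \eqref{eq:b} give
\begin{align*}
d\bigl((\iota a_k)\wedge b_{k+1}\bigr)
&=\dbar\bigl((\iota a_k)\wedge b_{k+1}\bigr)\\
&=a_{k+1}\wedge b_{k+1}+(-1)^{n-1}(\iota a_k)\wedge\eta\wedge b_k\\
&=a_{k+1}\wedge b_{k+1}+a_k\wedge b_k.
\end{align*}
By Stokes' theorem,
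\[
\int_Y u\wedge\bar u=\int_Y a_0\wedge b_0=-\int_Y a_1\wedge b_1=\dots=(-1)^n\int_Y a_n\wedge b_n=0.
\]
But \(u\) is a non-zero holomorphic \(n\)-form on \(Y\), so \(i^{n^2}\int_Y u\wedge\bar u>0\). This is a contradiction.
\end{proof}

To find \(u\), we take a root of a pluricanonical form. The next lemma is a standard computation with cyclic covers (compare \cite[\S3]{EV92}).

\begin{lemma}\label{lem:root}
Let \(s\) be a non-zero section of \(\omega_X^{\otimes m}\), \(m\ge1\), which vanishes along a smooth, possibly empty, divisor \(D\). Then there are a cover \(\phi\colon Y\to X\) and a non-zero \(u\in H^0(Y,\phi^*\omega_X)\) which, as an \(n\)-form on \(Y\), is a section of \(\omega_Y(-\phi^*D)\).
\end{lemma}

\begin{proof}
The \(m\)-th roots of the values of \(s\) form a closed algebraic subset of the total space of \(\omega_X\). It is finite and surjective over \(X\), and in particular projective. Let \(Y\) be a projective resolution of an irreducible component that dominates \(X\). The tautological section \(u\) of \(\phi^*\omega_X\) satisfies \(u^{\otimes m}=\phi^*s\), so it is non-zero.

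The last assertion only needs to be checked over a neighbourhood of a point of \(D\). Choose coordinates there in which \(D\) is given by \(z_1=0\), and put \(w_j=z_j\circ\phi\). Then \(u=t\,dw_1\wedge\dots\wedge dw_n\), where \(t\) is a holomorphic function such that \(t^m\) is divisible by \(w_1\). Thus
\[
\frac{u}{w_1}=t\,\frac{dw_1}{w_1}\wedge dw_2\wedge\dots\wedge dw_n.
\]
The logarithmic derivative \(dw_1/w_1\) has only simple poles, along the components of \(\{w_1=0\}\), and \(t\) vanishes on each of these components. So \(u/w_1\) has no poles in codimension one, and is therefore holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(s_0\) be a non-zero section of \(\omega_X^{\otimes m}\otimes f^*L^{-1}\). We replace \((m,L,s_0)\) by \((rm,L^{\otimes r},s_0^{\otimes r})\) with \(r\) large, so that \(L\) is very ample and, by Serre vanishing, \(H^1(A,L)=0\). The sections of \(L\) pull back to a linear system without base points on \(X\). By Bertini's theorem \cite[Corollary III.10.9]{Har77}, there is a \(\sigma\in H^0(A,L)\) such that \(f^*\sigma\) is non-zero and its divisor \(D\) is smooth, possibly empty.

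Apply Lemma~\ref{lem:root} to \(s=s_0\cdot f^*\sigma\) to obtain \(\phi\colon Y\to X\) and \(u\), and put \(h=f\circ\phi\). Since \(\phi^*D\) is the divisor of \(h^*\sigma\), we can write
\[
u=h^*\sigma\cdot v\qquad\text{with}\qquad v\in H^0(Y,\omega_Y\otimes h^*L^{-1}).
\]

Now let \(\omega\) be a holomorphic one-form on \(A\). It is closed, so \(\sigma\bar\omega\) is a \(\dbar\)-closed \((0,1)\)-form with values in \(L\). As \(H^1(A,L)=0\), there is a \(C^\infty\) section \(\tau\) of \(L\) with \(\dbar\tau=\sigma\bar\omega\). Then \(h^*\tau\cdot v\) is an ordinary \((n,0)\)-form on \(Y\), and
\[
\dbar(h^*\tau\cdot v)=h^*(\sigma\bar\omega)\wedge v=h^*\bar\omega\wedge u.
\]
Proposition~\ref{prop:criterion}, applied to \(\theta=f^*\omega\), shows that \(f^*\omega\) has a zero.
\end{proof}

\begin{remark}
The group structure of \(A\) was never used, and \(A\) may be any smooth projective variety. For \(X\) of general type one can thus take \(f\) to be the identity.

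The proof also applies when \(X\) is a compact connected K\"ahler manifold, which is the case treated in \cite[Theorem 1.3]{Pie26}. Indeed, Bertini's theorem for linear systems without base points still holds, by Sard's theorem. The set of roots in Lemma~\ref{lem:root} is a closed analytic subset of the compact K\"ahler manifold \(\mathbb{P}(\omega_X\oplus\mathcal{O}_X)\), so embedded resolution gives a compact K\"ahler manifold \(Y\). This is all that the proof of Proposition~\ref{prop:criterion} requires.
\end{remark}

\end{document}
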